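\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wtd}{\widetilde}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Id}{Id}

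\title{Existence of Lagrangian foliations\\ on torus bundles over surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the existence problem for smooth Lagrangian foliations on
six-dimensional flat symplectic torus bundles over closed surfaces: a foliation
exists exactly when the real first Chern class is zero. If the base has genus at
least two, this amounts to maximality of the monodromy. The same criterion holds
in every dimension when the monodromy is Anosov. As an application we find
Lagrangian foliations on Kuga threefolds, no finite cover of which has the
homotopy type of a solvmanifold or of a Lagrangian fibration.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every symplectic manifold is locally a cotangent bundle, and so is locally
foliated by Lagrangian submanifolds. A global foliation of this kind, called a
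real polarization in geometric quantization \cite{Woo92}, is a much more rigid
object. For instance, its leaves are affine manifolds \cite{Wei71}. No
$h$-principle is available on closed manifolds, and it is an old open problem to
decide which closed symplectic manifolds have one.

The closed examples that we know from the literature are, up to finite covers,
of two kinds. The first are solvmanifolds, including tori and nilmanifolds
\cite{Tse03,Ham19,HK23}. The second are the total spaces of Lagrangian
fibrations \cite{Dui80,Koz10}. We refer to \cite{HK23} for a systematic account,
to \cite[Section 5]{EST06} for the parallel problem on pairs of transverse
Lagrangian foliations, and to \cite{Pod26} for recent work in the K\"ahler
setting.

Here we study the problem on a basic class of symplectic fibrations, namely the
torus bundles among those considered by Thurston \cite{Thu76} which have a flat
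affine structure group. Our conventions are the following.

\begin{itemize}
\item A \emph{Lagrangian foliation} of $(M,\omega)$ is a $C^\infty$ foliation
without singularities whose leaves are Lagrangian. A \emph{Lagrangian fibration}
is a fiber bundle with closed connected Lagrangian fibers; these are necessarily
tori.

\item Let $\Sigma$ be a closed connected surface, oriented by an area form
$\sigma$. Let $(V,\Omega)$ be a symplectic vector space of dimension $2N\geq2$
and $\Lambda\subset V$ a lattice. Given an action of $\Gamma=\pi_1(\Sigma)$ on
$V/\Lambda$ by affine symplectomorphisms, we call
\[
 M=(\wtd\Sigma\times V/\Lambda)/\Gamma,\qquad \omega=\sigma+\Omega,
\]
a \emph{flat symplectic torus bundle}. Its \emph{monodromy} is the linear part
$\rho\colon\Gamma\to\Sp(V)$ of the action.
\end{itemize}

If $TM$ has a Lagrangian subbundle, integrable or not, then $TM$ is the
complexification of that subbundle, and hence $2c_1(M,\omega)=0$. Our main
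theorem says that up to dimension six nothing else stands in the way.

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be a flat symplectic torus bundle over a closed surface, with
$\dim M\leq 6$. Then $(M,\omega)$ has a Lagrangian foliation if and only if
$c_1(M,\omega)=0$ in $H^2(M;\R)$.
\end{theorem}

The substantial case is that of a base of genus $g\geq2$. There $c_1=0$ forces
$\dim M=6$ and equality in the Milnor--Wood inequality, so that $\rho$ is a
\emph{maximal} representation. By a theorem of Burger, Iozzi, Labourie and
Wienhard \cite{BILW05}, maximal representations are Anosov. (Throughout, Anosov
is meant with respect to the stabilizer of a Lagrangian subspace; see Section
\ref{sec:anosov}.) This case is therefore contained in the next result, which has
no restriction on the dimension.

\begin{theorem}\label{thm:anosov}
Let $(M,\omega)$ be a flat symplectic torus bundle with Anosov monodromy over a
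closed surface of genus at least two. Then $(M,\omega)$ has a Lagrangian
foliation if and only if $c_1(M,\omega)=0$ in $H^2(M;\R)$. The foliation can be
chosen without compact leaves.
\end{theorem}

Let us describe the construction. The obvious way to foliate $M$ is to combine a
line field on $\Sigma$ with Lagrangian subspaces of the fibers that are parallel
along it. This meets two difficulties: $\Sigma$ has no line field, and parallel
subspaces do not in general close up under the monodromy.

We deal with the first by letting some leaves project \emph{onto open subsets} of
$\Sigma$. Over a hexagon there is an explicit model of this kind, which takes the
place of a three-pronged singularity of the line field. Two hexagons fit together
into a pair of pants provided certain Maslov indices equal $-2$, and for Anosov
monodromy this is exactly the condition $c_1=0$.

We deal with the second by turbulization. Near each boundary circle we spin the
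foliation by an area preserving shear of the base. The monodromy around the
circle is hyperbolic, so it absorbs whatever the leaves do in the fibers, and the
pairs of pants can then be glued smoothly.

The spinning is a variant of Reeb's turbulization, and the resulting picture on
$\Sigma$ is Thurston's decomposition of a pair of pants into two spiraling ideal
triangles \cite{Thu79}. The device of making each piece \emph{tame} at its
boundary before gluing is used for leafwise symplectic and conformal symplectic
structures in \cite{Mit18,GT21}, and we borrow that term from \cite{GT21}.

These foliations live on manifolds of neither classical kind.

\begin{theorem}\label{thm:kuga}
For every $g\geq2$ there is a smooth complex projective threefold $M_g$, with
$b_1(M_g)=2g$, whose underlying manifold carries a symplectic form and a
Lagrangian foliation without compact leaves. No finite cover of $M_g$ is homotopy
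equivalent to a closed solvmanifold or to the closed total space of a Lagrangian
fibration.
\end{theorem}

Over a hyperbolic surface the construction makes no use of the lattice. It thus
also gives a description of maximal representations.

\begin{corollary}\label{cor:maximal}
Let $\Sigma$ be a closed orientable surface of genus at least two. A
representation $\pi_1(\Sigma)\to\Sp(4,\R)$ is maximal if and only if, for some
area form $\sigma$ on $\Sigma$, the associated flat vector bundle with the form
$\sigma+\Omega$ has a Lagrangian foliation which is invariant under translations
in every flat trivialization.
\end{corollary}

\begin{remark}
We do not solve the existence problem for arbitrary closed symplectic manifolds.
All our examples are aspherical, so the simply connected case is left open. We
also make no claim about a second, transverse, Lagrangian foliation.
\end{remark}

\subsubsection*{Outline of the paper}

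Section \ref{sec:prelim} reduces the problem to one about flat vector bundles and
recalls what we need on the Maslov index and on Anosov representations. Section
\ref{sec:constructions} contains the building blocks: turbulization and gluing in
Section \ref{sec:turbulization}, the hexagon in Section \ref{sec:hexagon}, and
the pair of pants in Section \ref{sec:pants}. In Section \ref{sec:existence} we
assemble them and prove Theorems \ref{thm:anosov} and \ref{thm:main}, together
with Corollary \ref{cor:maximal}. Theorem \ref{thm:kuga} is proved in Section
\ref{sec:kuga}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Polarizations of flat bundles}
\label{sec:polarizations}

Let $S$ be a surface, possibly with boundary or corners, with an area form
$\sigma$. Let $E\to S$ be a flat symplectic vector bundle with fiber
$(V,\Omega)$. The flat connection identifies the tangent space of $E$ at any
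point over $z\in S$ with the symplectic vector space
$(T_zS\oplus E_z,\sigma+\Omega)$. In this way a subbundle of $TS\oplus E$ defines
a distribution on the total space of $E$. In a flat trivialization $U\times V$,
the distributions so obtained are those invariant under the translations of $V$.

\begin{definition}
A \emph{polarization} of $(S,\sigma,E)$ is a smooth Lagrangian subbundle
$F\subset TS\oplus E$ whose associated distribution is involutive.
\end{definition}

Both conditions are closed, so for a smooth subbundle it is enough to check them
on a dense open set. We use two local models on $U\times V$.

\begin{enumerate}[(A)]
\item\label{model:split} Let $\ell$ be a line field on $U$, and let
$L\colon U\to\Lag(V)$ be a smooth map to the Lagrangian Grassmannian which is
constant along the integral curves of $\ell$. Then $F=\ell\oplus L$ is a
polarization. Its leaves are products of an integral curve and an affine
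subspace.

\item\label{model:graph} Let $P\subset V$ be a symplectic plane and $K$ a
Lagrangian subspace of its symplectic orthogonal $P^\Omega$. Let $U$ be a domain
in $P$, with the area form $\sigma=-\Omega|_P$. Then
\[
 F=\{(u,u+k) : u\in P,\ k\in K\}\subset TU\oplus V
\]
is a polarization, since it is a constant Lagrangian subspace.
\end{enumerate}

A diffeomorphism of $S$ which is isotopic to the identity lifts to an
automorphism of the flat bundle, by parallel transport along the isotopy. Hence
we may use it to move an area form together with a polarization.

\begin{lemma}\label{lem:area}
If $S$ is closed and connected, the existence of a polarization depends on
$\sigma$ only through the orientation that it defines.
\end{lemma}

\begin{proof}
By Moser's theorem it suffices to compare $\sigma$ and $c\sigma$ for a constant
$c>0$. The fiberwise homothety $u\mapsto u/\sqrt c$ pulls $\sigma+\Omega$ back to
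$(c\sigma+\Omega)/c$. It therefore sends polarizations for $c\sigma$ to
polarizations for $\sigma$.
\end{proof}

Now let $\pi\colon M\to\Sigma$ be a flat symplectic torus bundle, with $\Sigma$
of genus $g$, and put $E=(\wtd\Sigma\times V)/\Gamma$, where $\Gamma$ acts on $V$
through $\rho$. We write $\deg E$ for the first Chern number of $E$ with respect
to a compatible complex structure.

\begin{lemma}\label{lem:reduction}
A polarization of $(\Sigma,\sigma,E)$ induces a Lagrangian foliation of $M$.
Moreover, $c_1(M,\omega)=0$ in $H^2(M;\R)$ if and only if $\deg E=2g-2$.
\end{lemma}

\begin{proof}
We have $TM=\pi^*(T\Sigma\oplus E)$ as symplectic bundles. If $F$ is a
polarization, then $\pi^*F$ is Lagrangian. It is involutive because each flat
chart $U\times V/\Lambda$ is covered by $U\times V$.

The form $\pi^*\sigma\wedge\omega^N$ is a volume form, so $\pi^*$ is injective on
$H^2(\Sigma;\R)$. Thus the real class $c_1(M,\omega)$ is zero exactly when
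$2-2g+\deg E=0$.
\end{proof}

\subsection{Triples of Lagrangian subspaces}
\label{sec:triples}

We recall the Maslov index of a triple (see \cite{LV80}), mainly in order to fix
signs. Let $W_1,W_2,W_3\in\Lag(V)$ be pairwise transverse. Then $W_2$ is the
graph of an isomorphism $A\colon W_1\to W_3$, and $\Omega(u,Au')$ is a
nondegenerate symmetric form on $W_1$. The \emph{index} $\tau(W_1,W_2,W_3)$ is
its signature, that is, the number of positive squares minus the number of
negative ones.

Three distinct lines in a symplectic plane $P$ have index $+1$ if they are in
counterclockwise order on the circle $\PP(P)$, and index $-1$ otherwise. The
index is additive under symplectic direct sums.

\begin{lemma}\label{lem:triples}
\leavevmode
\begin{enumerate}[(i)]
\item Given pairwise transverse $W_1,W_2,W_3\in\Lag(V)$, there is an
$\Omega$-orthogonal splitting $V=P_1\oplus\dots\oplus P_N$ into planes such that
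each $W_i$ is the sum of the lines $W_i\cap P_j$.
\item Given transverse $W,W'\in\Lag(V)$, the set
\[
 \cN(W,W')=\{L\in\Lag(V) : L\pitchfork W,\ L\pitchfork W',\ \tau(W,L,W')=0\}
\]
is open and connected, and it equals $\cN(W',W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take a basis $u_j$ of $W_1$ which diagonalizes the form, and let $P_j$
be spanned by $u_j$ and $Au_j$. In particular $\tau$ is alternating, because it
is so for lines. This gives the last claim in (ii). For the rest, $\cN(W,W')$ is
identified with the space of nondegenerate symmetric forms of signature zero on
$W$. If nonempty, this space is a single orbit of the connected group
$\mathrm{GL}^+(W)$.
\end{proof}

\subsection{Anosov and maximal representations}
\label{sec:anosov}

Let $\Sigma$ be closed and oriented, of genus $g\geq2$. Fix a hyperbolic metric,
so that $\Gamma$ acts on $\wtd\Sigma=\HH^2$ and on the oriented circle
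$\partial\HH^2$. Let $\rho\colon\Gamma\to\Sp(V)$ be a representation, with flat
bundle $E$.

\begin{definition}\label{def:boundary}
A \emph{boundary map} for $\rho$ is a continuous equivariant map
$\xi\colon\partial\HH^2\to\Lag(V)$ such that:
\begin{enumerate}[(i)]
\item $\xi(s)$ and $\xi(t)$ are transverse whenever $s\neq t$;
\item if $\gamma\neq1$ has repelling fixed point $\gamma^-$, then all eigenvalues
of $\rho(\gamma)$ on $\xi(\gamma^-)$ have modulus less than $1$.
\end{enumerate}
\end{definition}

Every representation which is Anosov with respect to the stabilizer of a
Lagrangian subspace has a boundary map \cite{Lab06,GW12}. This is the only
property of Anosov representations that we use. We also need the following two
facts. The inequality goes back to Milnor \cite{Mil58} for $N=1$, and $\deg E$
is, up to normalization, the Toledo invariant of $\rho$.

\begin{theorem}[see \cite{BILW05}]\label{thm:bilw}
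One has $|\deg E|\leq N(g-1)$. If equality holds, in which case $\rho$ is called
maximal, then $\rho$ is Anosov and in particular has a boundary map.
\end{theorem}

Suppose $\rho$ has a boundary map $\xi$. The space of positively ordered triples
$(t_1,t_2,t_3)$ in $\partial\HH^2$ is connected, so the index
$\tau(\xi(t_1),\xi(t_2),\xi(t_3))$ is the same for all of them. We denote it by
$\tau(\xi)$. The next formula is known, and we prove it to fix the sign.

\begin{lemma}\label{lem:degree}
We have $\deg E=(1-g)\,\tau(\xi)$. In particular, $\deg E=2g-2$ if and only if
$\tau(\xi)=-2$.
\end{lemma}

\begin{proof}
Choose a compatible complex structure on $E$. A Lagrangian $L\subset E_z$ with
orthonormal basis $u_1,\dots,u_N$ determines the unit vector
$\det^2L=(u_1\wedge\dots\wedge u_N)^{\otimes2}$ in $(\det_\C E_z)^{\otimes2}$.

We first show that the loop $\det^2\circ\,\xi$ has degree $\tau(\xi)$. Fix a
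positive triple $(t_1,t_2,t_3)$. The arc from $t_i$ to $t_{i+1}$ is sent into the
set of Lagrangians transverse to $\xi(t_{i+2})$, which is contractible. This
property and the three values $\xi(t_i)$ therefore determine the loop up to
homotopy. Split $V$ as in Lemma \ref{lem:triples}(i). In each $\PP(P_j)$, take
the loop that goes around once and meets the three lines in the order $1,2,3$.
The direct sum of these loops has the same property, and its degree is the sum of
the indices in the planes $P_j$. This sum is $\tau(\xi)$.

Now send a unit tangent vector of $\HH^2$ to $\det^2\xi(t)$, where $t$ is the
forward endpoint of its geodesic. This descends to a fiber preserving map from
the unit tangent bundle of $\Sigma$ to the circle bundle of
$(\det_\C E)^{\otimes2}$, of degree $\tau(\xi)$ on the fibers. Applying it to a
vector field with isolated zeros gives $2\deg E=(2-2g)\,\tau(\xi)$.
\end{proof}

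\section{Constructions of polarizations}
\label{sec:constructions}

\subsection{Turbulization and gluing}
\label{sec:turbulization}

Let $b$ be a boundary circle of $(S,\sigma)$. A \emph{collar} of $b$ will mean a
system of coordinates $(r,\theta)\in[-\varepsilon,0]\times\R/\Z$ near
$b=\{r=0\}$ in which $\sigma=dr\wedge d\theta$. Parallel subbundles of $E|_b$ are
extended over collars by parallel transport.

\begin{definition}\label{def:tame}
A \emph{hyperbolic splitting} along $b$ is a decomposition $E|_b=W\oplus W'$ into
parallel Lagrangian subbundles, such that the eigenvalues of the monodromy on $W$
lie either all inside or all outside the unit circle. Given such a splitting, a
polarization $F$ is called:
\begin{itemize}
\item \emph{transverse} at $b$, if $F$ is transverse to $Tb\oplus W$ at every
point of $b$;
\item \emph{tame} at $b$, if in some collar $F$ agrees with
$\R\partial_\theta\oplus W'$ to infinite order along $b$.
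\end{itemize}
\end{definition}

Transversality is an open condition, and it requires no symmetry of $F$ along
$b$. It is nevertheless all that we need in order to turbulize.

\begin{proposition}\label{prop:turbulization}
Let $F$ be a polarization which is transverse at $b$. Then there is a
polarization $\wtd F$ which is tame at $b$ and equals $F$ outside an arbitrarily
small neighborhood of $b$.
\end{proposition}

\begin{proof}
We begin by adapting the collar to $F$. By transversality, $F\cap(TS\oplus W)$ is
a line bundle near $b$, and it projects isomorphically to a line field
$\ell\subset TS$ transverse to $b$. Choose oriented coordinates $(r,\theta)$,
with $r\leq0$ and $b=\{r=0\}$, such that $\ell=\R\partial_r$. Then
$\sigma=h\,dr\wedge d\theta$ with $h>0$. Replacing $r$ by
$\int_0^rh(s,\theta)\,ds$, we get a collar in which still $\ell=\R\partial_r$.
Take it so thin that $F$ is transverse to $\R\partial_\theta\oplus W$ throughout.

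Pass to the universal cover $[-\varepsilon,0]\times\R$, over which $E$ is
trivial. The deck transformation is $(r,\theta,u)\mapsto(r,\theta+1,Au)$ for some
$A\in\Sp(V)$ preserving $W$ and $W'$. The subspace $F$ is the graph of a linear
map $\R\partial_r\oplus W'\to\R\partial_\theta\oplus W$. It is thus spanned by
vectors
\[
 \partial_r+\beta \qquad\text{and}\qquad u+\lambda(u)\,\partial_\theta+Bu,
 \quad u\in W',
\]
where $\beta\in W$, $\lambda\in(W')^*$ and $B\in\operatorname{Hom}(W',W)$ depend
smoothly on $(r,\theta)$. The first vector has no $\partial_\theta$-component
because $\ell=\R\partial_r$. Invariance under the deck transformation reads
\[
 \beta(r,\theta+1)=A\beta(r,\theta),\qquad
 \lambda(r,\theta+1)=\lambda(r,\theta)A^{-1},\qquad
 B(r,\theta+1)=AB(r,\theta)A^{-1}.
\]

Assume that $A|_W$ has spectral radius less than $1$. Since $\Omega$ identifies
$W'$ with $W^*$, the same is true of $A^{-1}|_{W'}$. Hence there is $c>0$ such
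that $\beta$, $\lambda$, $B$ and each of their partial derivatives are
$O(e^{-c\theta})$ as $\theta\to+\infty$, uniformly in $r$.

Let $T\colon[-\varepsilon,0)\to\R$ be smooth, equal to $0$ near $-\varepsilon$
and to $e^{-1/r}$ near $0$. Note that $T\to+\infty$ as $r\to0^-$. The shear
\[
 \Phi(r,\theta)=(r,\theta+T(r))
\]
preserves $\sigma$, and $\Phi\times\Id_V$ commutes with the deck transformation.
So the pullback $\wtd F$ of $F$ is a polarization on $\{r<0\}$, equal to $F$ near
$r=-\varepsilon$. Since $d\Phi^{-1}$ fixes $\partial_\theta$ and sends
$\partial_r$ to $\partial_r-T'\partial_\theta$, for $r$ close to $0$ it is
spanned by
\begin{equation}\label{eq:spun}
 \partial_\theta-\frac1{T'}\big(\partial_r+\beta\circ\Phi\big)
 \qquad\text{and}\qquad
 u+(\lambda\circ\Phi)(u)\,\partial_\theta+(B\circ\Phi)u,\quad u\in W'.
\end{equation}

The function $1/T'=r^2e^{1/r}$ vanishes to infinite order at $r=0$. Every
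derivative of $T$ is $O(T^2)$. By the chain rule, for $\theta$ in a bounded set,
each partial derivative of $\beta\circ\Phi$, $\lambda\circ\Phi$ or $B\circ\Phi$
is $O(T^ke^{-cT})$ for some $k$, and so tends to zero as $r\to0^-$. The vectors
\eqref{eq:spun} therefore extend smoothly to $r=0$, where they agree to infinite
order with $\partial_\theta$ and $u$. This says that $\wtd F$ extends to a
polarization which is tame at $b$.

If the eigenvalues of $A|_W$ lie outside the unit circle, the decay takes place
as $\theta\to-\infty$, and we use $-T$ in place of $T$.
\end{proof}

\begin{lemma}\label{lem:gluing}
Let $E$ be a flat symplectic bundle over a closed oriented surface $\Sigma$. Cut
$\Sigma$ along finitely many disjoint circles, each carrying a hyperbolic
splitting of $E$. Suppose that each of the resulting compact surfaces has a
positive area form and a polarization which is tame at all its boundary circles.
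Then $(\Sigma,\sigma,E)$ has a polarization for some positive area form $\sigma$.
\end{lemma}

\begin{proof}
Fix oriented coordinates $(r,\theta)\in(-1,1)\times\R/\Z$ around each circle.
They give the coordinates $(r,\theta)$ on the side $r\leq0$, and $(-r,-\theta)$
on the other side. Consider one of the pieces. By uniqueness of collar
neighborhoods, a diffeomorphism of the piece, isotopic to the identity, takes the
germs of the collars in Definition \ref{def:tame} to these fixed coordinates. The
isotopy preserves each boundary circle, so its lift to $E$ preserves $W'$.

After this change, on both sides of each circle the area form is
$dr\wedge d\theta$, and the polarization agrees with $\R\partial_\theta\oplus W'$
to infinite order along the circle. Hence both glue smoothly.
\end{proof}

\subsection{A polarized hexagon}
\label{sec:hexagon}

We first build a hexagon $H$ with an area form, by compactifying a planar region
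with three cusps. Indices $i$ are taken modulo $3$.

Give $\R^2$ the coordinates $(X,Z)$ and the form $\Omega_0=dX\wedge dZ$. Set
\[
 v_1=(-1,1),\qquad v_2=(1,1),\qquad v_3=(0,-1),
\]
and choose vectors $w_i$ with $\Omega_0(w_i,v_i)=1$. Let $a(y)=y^2e^{-1/y}$ for
$y>0$ and $a(y)=0$ for $y\leq0$. This is a smooth function, and
$(e^{1/y})'=-1/a(y)$ for $y>0$. For small $y_0>0$ the maps
\[
 \kappa_i\colon[-1,1]\times(0,y_0]\to\R^2,\qquad
 \kappa_i(x,y)=e^{1/y}\,v_i+x\,a(y)\,w_i,
\]
are proper embeddings with disjoint images. We call these images the
\emph{cusps}. We have
\begin{equation}\label{eq:cusp}
 \partial_x\kappa_i=a\,w_i,\qquad
 \partial_y\kappa_i=-\frac1a\,v_i+xa'\,w_i,\qquad\text{hence}\qquad
 \kappa_i^*(-\Omega_0)=dx\wedge dy .
\end{equation}

The rays $\R_{\geq0}v_i$ divide the plane into the three sectors
\[
 \{X>\max(Z,0)\},\qquad \{X<-\max(Z,0)\},\qquad \{Z>|X|\}.
\]
The two sides $x=\pm1$ of the $i$-th cusp lie in the two sectors adjacent to its
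ray, and their tangent lines converge to $\R v_i$. We can therefore choose smooth
graphs
\[
 c_1=\{X=\varphi_1(Z)\},\qquad c_2=\{X=\varphi_2(Z)\},\qquad
 c_3=\{Z=\varphi_3(X)\},
\]
which lie in the three sectors in the order listed, and which coincide with sides
of the cusps outside a compact set. The derivatives $\varphi_i'$ are bounded. Let
$Y$ be the closed region bounded by these three curves (Figure \ref{fig:Y}). The
$i$-th cusp lies between $c_{i+1}$ and $c_{i+2}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.65]
\draw[dashed] (0,0)--(-3,3) node[above left]{$v_1$};
\draw[dashed] (0,0)--(3,3) node[above right]{$v_2$};
\draw[dashed] (0,0)--(0,-3) node[below]{$v_3$};
\draw[thick] (-2.9,3) .. controls (-1,1.3) and (-.7,.9) .. (0,.9)
  .. controls (.7,.9) and (1,1.3) .. (2.9,3);
\draw[thick] (3,2.9) .. controls (1.4,1.1) and (.8,.4) .. (.55,-.3)
  .. controls (.3,-1) and (.15,-2) .. (.08,-3);
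\draw[thick] (-3,2.9) .. controls (-1.4,1.1) and (-.8,.4) .. (-.55,-.3)
  .. controls (-.3,-1) and (-.15,-2) .. (-.08,-3);
\node at (0,1.4) {$c_3$};
\node at (1.2,-.4) {$c_1$};
\node at (-1.2,-.4) {$c_2$};
\end{tikzpicture}
\caption{The region $Y$. Its three cusps have finite area.}
\label{fig:Y}
\end{figure}

Equip $Y$ with the area form $\sigma=-\Omega_0$. Extend each cusp, in its
coordinates $(x,y)$, by the rectangle $R_i=[-1,1]\times[-1,0]$. By
\eqref{eq:cusp} the area form extends as $dx\wedge dy$. The result is a compact
disc with six corners,
\[
 H=Y\cup R_1\cup R_2\cup R_3 .
\]
Three of its sides are the segments $\{y=-1\}\subset R_i$. Each of the other
three consists of a curve $c_i$, prolonged along the two adjacent rectangles. We
denote it by $\partial_iH$. Since $\sigma$ reverses the usual orientation of the
plane, the boundary orientation of $H$ meets these sides in the cyclic order
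$\partial_1H,\partial_2H,\partial_3H$.

\begin{proposition}\label{prop:hexagon}
Let $W_1,W_2,W_3\in\Lag(V)$ be pairwise transverse, with $\tau(W_1,W_2,W_3)=-2$.
Then the trivial bundle $H\times V$ has a polarization $F$ such that, for each
$i$:
\begin{enumerate}[(i)]
\item $F$ is transverse to $T(\partial_iH)\oplus W_i$ along $\partial_iH$;
\item on $R_i$ we have $F=\R\partial_x\oplus L_i$, for a fixed
$L_i\in\cN(W_{i+1},W_{i+2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Split $V=P_1\oplus\dots\oplus P_N$ as in Lemma \ref{lem:triples}(i), and let
$\epsilon_j=\pm1$ be the index of the three lines in $P_j$. These signs add up to
$-2$, so we may assume that
\[
 \epsilon_1=-1,\qquad \epsilon_2+\dots+\epsilon_N=-1 .
\]
Write $P=P_1$ and $W_i=e_i\oplus U_i$, with $e_i\subset P$ and
$U_i\subset P^\Omega$.

\emph{The subspace $K$.} For $j\geq2$, choose a line $k_j\subset P_j$ in that
open arc between $W_1\cap P_j$ and $W_2\cap P_j$ which does not contain
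$W_3\cap P_j$. Then $K=k_2\oplus\dots\oplus k_N$ is Lagrangian in $P^\Omega$ and
transverse to each $U_i$. The plane $P_j$ contributes $\epsilon_j$, $-\epsilon_j$
and $-\epsilon_j$ respectively to the three indices below, so
\begin{equation}\label{eq:indexK}
 \tau(U_1,K,U_2)=-1,\qquad \tau(U_2,K,U_3)=1,\qquad \tau(U_3,K,U_1)=1 .
\end{equation}

\emph{The plane $P$.} Choose $0<\delta<1$ such that $|\varphi_1'|$ and
$|\varphi_2'|$ are everywhere less than $1/\delta$. The group $\SL(2,\R)$ acts
transitively on the triples of lines of index $-1$. We can thus identify
$(P,\Omega)$ with $(\R^2,\Omega_0)$ in such a way that
\[
 e_1=\R\,(1,\delta),\qquad e_2=\R\,(-1,\delta),\qquad e_3=\R\,(0,1).
\]
With this choice the curve $c_i$ is nowhere tangent to $e_i$. In counterclockwise
order, the lines in play are $e_1$, $\R v_2$, $e_3=\R v_3$, $\R v_1$, $e_2$.
Therefore
\begin{equation}\label{eq:indexP}
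 \tau(e_1,\R v_3,e_2)=1,\qquad \tau(e_2,\R v_1,e_3)=-1,\qquad
 \tau(e_3,\R v_2,e_1)=-1 .
\end{equation}
Put $L_i=\R v_i\oplus K$. Adding \eqref{eq:indexK} and \eqref{eq:indexP} shows
that $L_i\in\cN(W_{i+1},W_{i+2})$.

\emph{The polarization.} Over $Y\subset P$, define $F$ by model
\ref{model:graph}. By \eqref{eq:cusp}, in the $i$-th cusp $F$ is spanned by $K$
and the two vectors
\[
 \partial_x+a(y)\,w_i,\qquad v_i-a(y)\,\partial_y-x\,a(y)a'(y)\,w_i .
\]
Here $v_i$ and $w_i$ are regarded as vectors of the fiber $V$. These expressions
are smooth across $y=0$, and they equal $\partial_x$ and $v_i$ for $y\leq0$. So
$F$ extends smoothly over $R_i$ as $\R\partial_x\oplus L_i$, which is model
\ref{model:split}. This gives a polarization of $H\times V$ satisfying (ii).

It remains to check (i). At a point of $c_i$, suppose that $(u,u+k)\in F$ lies in
$Tc_i\oplus W_i$. Then $u\in Tc_i\cap e_i=0$ and $k\in K\cap U_i=0$. The rest of
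$\partial_iH$ lies in the rectangles $R_j$ with $j\neq i$. There its tangent line
is $\R\partial_y$, and $L_j$ is transverse to $W_i$.
\end{proof}

\subsection{Pairs of pants}
\label{sec:pants}

Let $S$ be an oriented pair of pants and $E\to S$ a flat symplectic bundle, with
a hyperbolic splitting $W_b\oplus W_b'$ along each boundary circle $b$. Choose
\emph{seams}, that is, three disjoint arcs joining the three pairs of boundary
circles. They cut $S$ into two hexagons. Over each hexagon $E$ is trivial, so the
subbundles $W_b$ define three Lagrangian subspaces of one vector space. We order
them cyclically by the boundary orientation of the hexagon.

\begin{proposition}\label{prop:pants}
Suppose that, for both hexagons, these three Lagrangians are pairwise transverse
and have index $-2$. Then there are a positive area form on $S$ and a
polarization which is tame at all three boundary circles.
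\end{proposition}

\begin{proof}
Take two copies of $H$, and glue their sides $\{y=-1\}$ in pairs, following the
pattern of the two hexagons of $S$. For each pair use the area preserving change
of coordinates $(x,y)\mapsto(-x,-2-y)$. This gives a pair of pants with an area
form. Identify it with $S$ by an orientation preserving diffeomorphism which
respects the decomposition into hexagons. Each seam is now the middle line of a
rectangle $R=[-1,1]\times[-2,0]$, whose sides $x=\pm1$ lie on two boundary
circles $b$ and $\hat b$.

Apply Proposition \ref{prop:hexagon} to both hexagons, and trivialize $E$ over
$R$. On the two halves of $R$ the polarizations are $\R\partial_x\oplus L$ and
$\R\partial_x\oplus\hat L$, where $L$ and $\hat L$ both lie in
$\cN(W_b,W_{\hat b})$. By Lemma \ref{lem:triples}(ii) there is a smooth path
$L(y)$ in this set, equal to $L$ near $y=0$ and to $\hat L$ near $y=-2$. On $R$
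we replace the two polarizations by $\R\partial_x\oplus L(y)$, which is again of
type \ref{model:split}.

Doing so for all three seams gives a smooth polarization over $S$ which is
transverse at each boundary circle. Proposition \ref{prop:turbulization} makes it
tame.
\end{proof}

\section{Existence of Lagrangian foliations}
\label{sec:existence}

\subsection{Proof of Theorem \ref{thm:anosov}}
\label{sec:proof_anosov}

We first prove the statement for vector bundles.

\begin{proposition}\label{prop:closed}
Let $\Sigma$ be a closed surface of genus $g\geq2$ with an area form $\sigma$.
Suppose that $\rho\colon\Gamma\to\Sp(V)$ has a boundary map $\xi$, and that
$\deg E=2g-2$. Then $(\Sigma,\sigma,E)$ has a polarization.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:degree} we have $\tau(\xi)=-2$. Cut $\Sigma$ into pairs of
pants along simple closed geodesics, and orient these geodesics arbitrarily. If a
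lift of one of them runs from $t^-$ to $t^+$, then $W=\xi(t^-)$ and
$W'=\xi(t^+)$ are invariant under the stabilizer of that lift. By Definition
\ref{def:boundary}, they define a hyperbolic splitting along the closed geodesic.

In each pair of pants take the geodesic seams. Each of the two right-angled
hexagons lifts to $\HH^2$, with three alternate sides on lifts of the cutting
geodesics. These three lifts cut off disjoint closed intervals of
$\partial\HH^2$, and the intervals have the same cyclic order as the sides. The
three backward endpoints thus form a positively ordered triple. It follows that
the three Lagrangians attached to the hexagon are pairwise transverse, with index
$\tau(\xi)=-2$.

Proposition \ref{prop:pants} now applies to every pair of pants. Lemma
\ref{lem:gluing} gives a polarization for some positive area form, and Lemma
\ref{lem:area} gives one for $\sigma$.
\end{proof}

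We saw in the introduction that the condition $c_1=0$ is necessary. Conversely,
if it holds, Lemma \ref{lem:reduction} and Proposition \ref{prop:closed} give a
Lagrangian foliation of $M$.

Let us check that no leaf is compact. A leaf over the interior of a pair of pants
projects either onto an open subset of that interior or onto a curve spiraling to
the cutting circles. In neither case is the projection compact. A leaf over a
cutting circle meets each torus fiber in translates of the image of $W'$. If it
were compact, $W'$ would be spanned by lattice vectors, and the monodromy would
have determinant $\pm1$ on $W'$. This is impossible for a hyperbolic splitting.
\hfill\qedsymbol

\subsection{Bundles over the torus}
\label{sec:torus}

In genus one, model \ref{model:split} is enough.

\begin{proposition}\label{prop:torus}
Let $\Sigma$ be a torus and $N\leq2$, and suppose that
$\rho\colon\Gamma\to\Sp(V)$ preserves a lattice. Then $(\Sigma,\sigma,E)$ has a
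polarization.
\end{proposition}

\begin{proof}
It suffices to find a basis $\gamma,\gamma'$ of $\Gamma\cong\Z^2$ and a smooth
path $L_t$, $t\in[0,1]$, of $\rho(\gamma)$-invariant Lagrangians with
$L_1=\rho(\gamma')L_0$. Indeed, make the path constant near its ends and extend
it by $L_{t+1}=\rho(\gamma')L_t$. Take coordinates $(s,t)$ on $\wtd\Sigma$ in
which $\gamma$ and $\gamma'$ are the two unit translations. Then
$\R\partial_s\oplus L_t$ descends to a polarization.

Let $I\subset V$ be a maximal $\Gamma$-invariant isotropic subspace. Lagrangians
of $\overline V=I^\Omega/I$ lift equivariantly to Lagrangians of $V$, so we may
look for the path in $\overline V$. This space has no nonzero invariant isotropic
subspace. Since $\Gamma$ is abelian, a minimal nonzero invariant subspace has
dimension at most two, and so it is a symplectic plane. On such a plane $\Gamma$
has no invariant line, hence it acts by rotations. Passing to symplectic
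orthogonals, we get $\overline V\cong\C^d$ with its standard symplectic form,
where $d\leq N$ and $\Gamma$ acts by unitary characters. If $d=N$, then
$\rho(\Gamma)$ is bounded and preserves a lattice, so it is finite.

We will use that every homomorphism from $\Z^2$ to a cyclic group kills some
primitive element, that is, some member of a basis.

\paragraph*{Case $d=0$.} The subspace $I$ is Lagrangian, and we take the constant
path.

\paragraph*{Case $d=2$.} The two characters $\zeta_1,\zeta_2$ have finite image.
Choose a primitive $\gamma$ with $\zeta_1(\gamma)\zeta_2(\gamma)=1$. For $|u|=1$
the plane $\{(z,u\bar z):z\in\C\}$ is Lagrangian. The group $\Gamma$ preserves
this circle of planes, and acts on it by multiplying $u$ by $\zeta_1\zeta_2$.
Thus $\gamma$ fixes each of them, and we can take the path inside this circle.

\paragraph*{Case $d=1$.} Let $\zeta$ be the character. It is enough to find a
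primitive $\gamma$ with $\zeta(\gamma)=\pm1$, since then $\gamma$ preserves every
line in $\overline V$. This is clear if $\zeta$ has finite image, so suppose that
it does not. Then $N=2$, and $\Gamma$ acts on the line $I$ by a real character
$\mu$.

The characteristic polynomial of $\rho(\gamma)$ has integer coefficients, and its
roots are $\mu(\gamma)^{\pm1}$ and $\zeta(\gamma)^{\pm1}$. Only finitely many
monic integer quartics have all their roots in a given disc. Hence $\log|\mu|$
has discrete, and so cyclic, image. Choose a primitive $\gamma$ with
$\mu(\gamma)=\pm1$.

Suppose that $\zeta(\gamma)\neq\pm1$. Then the image of
$(\rho(\gamma)-\mu(\gamma))^2$ is a $\Gamma$-invariant plane spanned by lattice
vectors. It lies in $I^\Omega$ and projects isomorphically to $\overline V$. The
rotations $\zeta(\Gamma)$ thus preserve a lattice, which contradicts the
assumption that there are infinitely many of them.
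\end{proof}

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:maximal}}
\label{sec:proof_main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only sufficiency remains. Assume $c_1=0$, so that $\deg E=2g-2$ by Lemma
\ref{lem:reduction}. This rules out $g=0$, as a flat bundle over the sphere is
trivial. For $g=1$ we apply Proposition \ref{prop:torus} and Lemma
\ref{lem:reduction}. For $g\geq2$, Theorem \ref{thm:bilw} gives
$2g-2\leq N(g-1)$. Since $N\leq2$, we get that $N=2$ and $\rho$ is maximal, hence
Anosov. Theorem \ref{thm:anosov} then applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maximal}]
The foliations in the statement are exactly those defined by polarizations. If
there is one, then $T\Sigma\oplus E$ has a Lagrangian subbundle, and so has
degree zero. Thus $\deg E=2g-2$ and $\rho$ is maximal. Conversely, if $\rho$ is
maximal, then $\deg E=2g-2$ for one of the two orientations of $\Sigma$. We
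conclude by Theorem \ref{thm:bilw} and Proposition \ref{prop:closed}.
\end{proof}

\section{Lagrangian foliations on Kuga threefolds}
\label{sec:kuga}

In this section we prove Theorem \ref{thm:kuga}.

\paragraph*{The manifolds.}
Let $\cO$ be a maximal order in the quaternion algebra over $\Q$ of discriminant
$26$. This algebra is indefinite, so $\cO$ is a lattice in the algebra $V$ of
real $2\times2$ matrices. Let $\cO^1\subset\SL(2,\R)$ be its group of elements of
norm one. The group $\cO^1/\{\pm1\}$ acts freely on $\HH^2$, and the quotient is
a closed surface of genus two \cite{Voi09}. The Euler number of this surface is
even, so the group lifts to $\SL(2,\R)$. Any lift is contained in $\cO^1$.

Let $\Gamma$ be a subgroup of index $g-1$ in such a lift, so that
$\Sigma=\HH^2/\Gamma$ has genus $g$. Let $\Gamma$ act on $V$ by left
multiplication, and set
\[
 M_g=(\HH^2\times V/\cO)/\Gamma .
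\]
This manifold underlies a Kuga fiber variety, a smooth projective threefold
fibered in abelian surfaces over $\Sigma$ \cite{Kug64}. It is aspherical, with
fundamental group $\cO\rtimes\Gamma$. No nontrivial element of $\Gamma$ has an
eigenvalue of modulus one on $V$. In particular the coinvariants of $\cO$ are
finite, and $b_1(M_g)=2g$.

\paragraph*{The foliation.}
Splitting a matrix into its columns gives $V=\R^2\oplus\R^2$, with the standard
action of $\Gamma$ on each summand. So $\Omega=\Omega_0\oplus\Omega_0$ is
invariant. Identify $\partial\HH^2$ with $\PP(\R^2)$. Then
$\xi(\ell)=\ell\oplus\ell$ is a boundary map, and $\tau(\xi)=\pm2$ according to
the orientation of $\Sigma$. Choose an area form for which $\tau(\xi)=-2$. Then
$\deg E=2g-2$ by Lemma \ref{lem:degree}, and Section \ref{sec:proof_anosov}
provides a Lagrangian foliation of $(M_g,\sigma+\Omega)$ without compact leaves.

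\paragraph*{Finite covers.}
Let $G$ be the fundamental group of a finite cover of $M_g$. It surjects onto a
subgroup $\Gamma'\subset\Gamma$ of finite index, and the kernel has finite index
in $\cO$. So $G$ is not virtually solvable, and it cannot be the fundamental
group of a solvmanifold.

Suppose that the cover is homotopy equivalent to the closed total space of a
Lagrangian fibration $T^3\to Q\to B$. Since $Q$ is aspherical, $\pi_2(B)$ injects
into $\Z^3$, and $\pi_k(B)=0$ for $k\geq3$. The universal cover of $B$ is then a
finite dimensional $K(\Z^j,2)$, which forces $j=0$. Hence $G$ has a normal
subgroup isomorphic to $\Z^3$.

The surface group $\Gamma'$ has no nontrivial abelian normal subgroup, so this
$\Z^3$ lies in $\cO$. It spans a $\Gamma'$-invariant hyperplane $U\subset V$. The
group $\Gamma'$ then acts by $\pm1$ on $\cO/(\cO\cap U)\cong\Z$. This contradicts
the absence of eigenvalues of modulus one, and completes the proof.
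\hfill\qedsymbol

\end{document}
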